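\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsw}{\boldsymbol{w}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsI}{\boldsymbol{I}}
\newcommand{\bsO}{\boldsymbol{0}}
\newcommand{\bsPhi}{\boldsymbol{\Phi}}
\newcommand{\bspsi}{\boldsymbol{\psi}}
\newcommand{\bseta}{\boldsymbol{\eta}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\VM}{\mathcal{VM}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Define}{\triangleq}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{remark}{\bf Remark}

\title{A Short Derivation of the ML Detectors and Error Floors in Phase Noise Impaired SIMO Channels}
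\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum likelihood (ML) detection with one pilot is considered for a single-input multiple-output (SIMO) channel with receiver phase noise. Pitarokoilis, Bj\"ornson and Larsson derived the ML detectors for constant and fading channels. They showed that the symbol-error-rate (SER) floor is independent of the number of antennas when the oscillator is shared, but vanishes with that number when the oscillators are independent. A shorter proof of these results is given. The likelihoods are identified as circular convolutions, so that their series are read off without any term-by-term computation. At high signal-to-noise ratio (SNR) the channel cancels from the observation, so that a single Bhattacharyya bound replaces the separate analyses of constant and fading channels. This bound is never weaker than the original one for constant channels, improves the $O(1/M)$ bound for fading channels with $M$ antennas to an exponential one, and is not restricted to von Mises phase noise. Finally, the extension to longer data intervals, previously supported by simulations, is proved.
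\end{abstract}

\section{Introduction}\label{sec:Introduction}

A base station with many antennas can downconvert all its signals with one oscillator (\emph{synchronous} operation), or it can use one oscillator per antenna (\emph{non-synchronous} operation). Every practical oscillator drifts in phase between the pilot and the data. The two designs respond differently to this drift, and it is important to know whether the difference persists under optimal processing.

In \cite{KDE} the two designs are compared through the high-SNR capacity. In \cite{KKE} a receiver based on the phase differences of consecutive samples is analyzed under a Gaussian approximation. Exact ML detectors are derived in \cite{PBLconf} for a channel without fading, and in \cite{PBL} for both constant and Rayleigh fading channels. The main result of \cite{PBL} has two parts.
\begin{enumerate}
\item In all four combinations of channel and operation, the likelihood is given by explicit cosine series with Bessel coefficients \cite[Props.~1, 2]{PBL}.
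\item For phase shift keying (PSK), the synchronous SER floor has an explicit value that is independent of the number of antennas, $M$ \cite[Prop.~4, Rem.~1]{PBL}. For von Mises phase noise, the non-synchronous floor decays exponentially in $M$ on the constant channel and is $O(1/M)$ on the fading channel \cite[Prop.~6, Cor.~6]{PBL}.
\end{enumerate}

We know of no proofs of this result other than those in \cite{PBLconf,PBL}. There, the first part is obtained by multiplying Fourier series and integrating them term by term, after a Gaussian integration in the fading case. The second part requires Bernstein's inequality for the constant channel, an auxiliary suboptimal detector and Chebyshev's inequality for the fading channel, and a variance computation for each.

In this paper both parts are proved without these steps. For the first part, we observe that the synchronous likelihood is a convolution of two or three functions whose Fourier coefficients are known. The non-synchronous likelihood is a product of single-antenna copies of it. For the second part, we observe that without thermal noise the ratio of the data sample to the pilot sample does not involve the channel. Hence fading needs no analysis of its own, and the inequality $\min(u,v)\le\sqrt{uv}$ gives the exponential decay. No result of \cite{PBLconf,PBL} is used. In addition, we show that the floor, which \cite{PBL} computes by deleting the thermal noise, is the actual limit of the optimal SER.

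The tools are classical. Fourier coefficients of independent phase errors are multiplied in \cite{Blachman,Mardia}, and the Fourier coefficients of $e^{a\cos t}$ are also the starting point of \cite{PBL}. The Bhattacharyya bound and its relation to the variational distance can be found in \cite{Kailath}, and divergences between von Mises laws are computed in \cite{Kitagawa}. The comparison of two observations by simulating one from the other goes back to \cite{Blackwell}. Per-antenna phase differences appear in \cite{KKE} and in the constant channel analysis of \cite{PBL}. The contribution here is the shorter route and the stronger conclusions that come with it.

\section{System Model}\label{sec:SystemModel}

The model is that of \cite{PBL}. A pilot and then a symbol $s$ from a constellation $\mathcal S$ are sent at SNR $\rho>0$, and the $M$ antennas receive
\begin{align}\label{eq:model}
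\bsx=\sqrt\rho\,\bsh+\bsw,\qquad \bsy=\sqrt\rho\,s\,\bsPhi\bsh+\bsz,
\end{align}
where $\bsPhi\Define\diag\{e^{j\phi_1},\ldots,e^{j\phi_M}\}$ and $\bsw,\bsz\sim\CN(\bsO,\bsI_M)$. The quantities $s,\bsh,\bsPhi,\bsw,\bsz$ are mutually independent, and all angles are taken modulo $2\pi$. The increment $\phi_m$ has an even probability density function (pdf) $p_m$, with Fourier series
\begin{align}\label{eq:fourier}
\frac1{2\pi}\Big(\alpha_{m,0}+2\sum_{l=1}^\infty\alpha_{m,l}\cos(l\phi)\Big),\qquad \alpha_{m,l}\Define\Ebb[\cos(l\phi_m)].
\end{align}
No smoothness of $p_m$ is assumed. In the non-synchronous (NS) operation the $\phi_m$ are independent. In the synchronous (S) operation they all equal one variable $\phi$, with pdf $p_\Phi$ and coefficients $\alpha_l$.

\subsection{Constant Channel (CC)}

Here $h_m=g_me^{j\theta_m}$, where $\bsg=[g_1,\ldots,g_M]^T$ is known and has positive entries, and each $\theta_m$ is uniform on $[-\pi,\pi)$. The $\theta_m$ are independent in the NS operation, and all equal one variable $\theta$ in the S operation.

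\subsection{Fading Channel (FC)}

Here $\bsh\sim\CN(\bsO,\bsI_M)$ in both operations, and the receiver does not know its realization.

\section{Optimal Detectors}\label{sec:OptimalDetectors}

The ML detector maximizes $p(\bsx,\bsy|s)$ over $s\in\mathcal S$. To state the likelihoods, let
\begin{align}\label{eq:bessel}
I_l(a)\Define\frac1{2\pi}\int_{-\pi}^{\pi}e^{a\cos t}\cos(lt)\diff t
\end{align}
be the modified Bessel function, let $D\Define1+\rho+\rho|s|^2$, and put
\begin{align}\label{eq:A}
A\Define\begin{cases}
\pi^{-2M}\exp\big(-\|\bsx\|^2-\|\bsy\|^2-\rho(1+|s|^2)\|\bsg\|^2\big)&\text{(CC)},\\[1mm]
(\pi^2D)^{-M}\exp\big(-\big[(1+\rho|s|^2)\|\bsx\|^2+(1+\rho)\|\bsy\|^2\big]/D\big)&\text{(FC)}.
\end{cases}
\end{align}
We set $\arg 0=0$. Propositions \ref{prop:NS}--\ref{prop:S-floor} are the statements with the same numbers in \cite{PBL}.

\begin{proposition}\label{prop:NS}
In the NS operation,
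\begin{align}\label{eq:NS}
p(\bsx,\bsy|s)=A\prod_{m=1}^M\Big(\beta_{m,0}+2\sum_{l=1}^\infty\beta_{m,l}\cos(l\zeta_m)\Big),
\end{align}
where $\zeta_m=\arg y_m-\arg x_m-\arg s$ and
\begin{align*}
\beta_{m,l}=\begin{cases}
\alpha_{m,l}\,I_l(2\sqrt\rho\,g_m|x_m|)\,I_l(2\sqrt\rho\,g_m|s^*y_m|)&\text{(CC)},\\
\alpha_{m,l}\,I_l(2\rho|s^*x_m^*y_m|/D)&\text{(FC)}.
\end{cases}
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:S}
In the S operation,
\begin{align}\label{eq:S}
p(\bsx,\bsy|s)=A\Big(\beta_0+2\sum_{l=1}^\infty\beta_l\cos(l\zeta)\Big),
\end{align}
where, with $a\Define2\sqrt\rho\,|\bsg^T\bsx|$, $b\Define2\sqrt\rho\,|s^*\bsg^T\bsy|$ and $c\Define2\rho|s^*\bsx^H\bsy|/D$,
\begin{align*}
\beta_l&=\alpha_lI_l(a)I_l(b),&\zeta&=\arg(\bsg^T\bsy)-\arg(\bsg^T\bsx)-\arg s&&\text{(CC)},\\
\beta_l&=\alpha_lI_l(c),&\zeta&=\arg(\bsx^H\bsy)-\arg s&&\text{(FC)}.
\end{align*}
\end{proposition}
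\begin{IEEEproof}
Both propositions are proved in Appendix \ref{app:two}.
\end{IEEEproof}

Taking logarithms gives the four detectors, for an arbitrary constellation.

\begin{corollary}\label{cor:detectors}
The ML symbol maximizes $\ln A+\sum_m\ln\big(\beta_{m,0}+2\sum_{l\ge1}\beta_{m,l}\cos(l\zeta_m)\big)$ in the NS operation, and $\ln A+\ln\big(\beta_0+2\sum_{l\ge1}\beta_l\cos(l\zeta)\big)$ in the S operation. For PSK the term $\ln A$ can be dropped.
\end{corollary}

\subsection{The ML Detector for von Mises Phase Noise Increments}

The von Mises law $\VM(0,\kappa)$ has pdf $e^{\kappa\cos\phi}/(2\pi I_0(\kappa))$. Adding the exponents and using \eqref{eq:bessel}, we get for $\phi\sim\VM(0,\kappa)$ and every $v\in\mathbb C$
\begin{align}\label{eq:vm}
\Ebb\big[e^{\Re\{ve^{-j\phi}\}}\big]=I_0(|\kappa+v|)/I_0(\kappa).
\end{align}

\begin{proposition}\label{prop:VM}
For $\VM(0,\kappa)$ increments, the FC-S likelihood equals $A\,I_0(|\kappa+ce^{j\zeta}|)/I_0(\kappa)$. The FC-NS likelihood equals $A\prod_mI_0(|\kappa+c_me^{j\zeta_m}|)/I_0(\kappa)$, where $c_m\Define2\rho|s^*x_m^*y_m|/D$.
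\end{proposition}
\begin{IEEEproof}
Average \eqref{eq:FCcond} of Appendix \ref{app:two} over $\phi$ using \eqref{eq:vm}. For the NS operation, multiply the single-antenna results.
\end{IEEEproof}

\section{High SNR Analysis}\label{sec:HighSNR}

From now on $s$ is uniform on the $N$-PSK points $s_n=e^{j\delta_n}$, where $\delta_n\Define2\pi n/N$ and $N\ge2$. The ML detector then minimizes the SER. If ties are broken uniformly at random, its SER is the same for every transmitted symbol.

Without thermal noise the receiver observes $\bsh$ and $s\bsPhi\bsh$. Since $h_m\ne0$ almost surely, this is the same as observing $\bsh$ and the angles
\begin{align}\label{eq:psi}
\psi_m\Define\arg s+\phi_m .
\end{align}
The vector $\bsh$ is independent of $s$ and of these angles, so it can be discarded. Let $K$ be the number of oscillators, that is, $K=1$ (S) or $K=M$ (NS). What remains is $\bspsi\Define[\psi_1,\ldots,\psi_K]^T$, whose pdf given $s=s_n$ is
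\begin{align}\label{eq:fn}
f_n(\bspsi)=\prod_{m=1}^Kp_m(\psi_m-\delta_n).
\end{align}
The SER floor, $P_\infty$, is the SER of the ML detector for \eqref{eq:fn}. The channel does not appear in \eqref{eq:fn}. Therefore \emph{the CC and FC floors are equal}, and only the two operations need to be distinguished.

\subsection{High SNR Analysis for the Synchronous Operation}

\begin{proposition}\label{prop:S-floor}
Let $p_\Phi$ be unimodal, i.e., nonincreasing on $[0,\pi]$. In the CC-S and FC-S cases, for every $M$,
\begin{align}\label{eq:S-floor}
P_\infty=\Pr\Big\{|\phi|>\frac\pi N\Big\}=1-\frac{\alpha_0}N-\sum_{l=1}^\infty\frac{2\alpha_l}{\pi l}\sin\Big(\frac{l\pi}N\Big).
\end{align}
\end{proposition}
\begin{IEEEproof}
The angle $\delta_n$ nearest to $\psi_1$ maximizes $p_\Phi(\psi_1-\delta_n)$. Up to a null event, this decision is wrong exactly when $|\phi|>\pi/N$. The series follows by integrating \eqref{eq:fourier} over $[-\pi/N,\pi/N]$, since the Fourier series of an integrable function may be integrated termwise over any interval \cite[Ch.~II]{Zygmund}.
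\end{IEEEproof}

Thus the floor is nonzero unless $\phi$ is confined to $[-\pi/N,\pi/N]$. In particular, it is nonzero for von Mises and wrapped Gaussian increments.

\subsection{High SNR Analysis for the Non-Synchronous Operation}

\begin{proposition}\label{prop:NS-floor}
For $1\le n\le N-1$, let $\gamma_{m,n}\Define\int_{-\pi}^\pi\sqrt{p_m(t)p_m(t-\delta_n)}\diff t$. In the CC-NS and FC-NS cases,
\begin{align}\label{eq:NS-floor}
\Pr\{f_n(\bspsi)\ge f_0(\bspsi)\,|\,s=1\}\le\prod_{m=1}^M\gamma_{m,n},\qquad
P_\infty\le\sum_{n=1}^{N-1}\prod_{m=1}^M\gamma_{m,n}.
\end{align}
For $\VM(0,\kappa)$ increments with $\kappa>0$,
\begin{align}\label{eq:gammaVM}
\gamma_{m,n}=\gamma_n\Define\frac{I_0(\kappa\cos(\pi n/N))}{I_0(\kappa)}<1,
\end{align}
so that the floor decays exponentially in $M$. If all the $p_m$ are positive everywhere, then $P_\infty>0$.
\end{proposition}
\begin{IEEEproof}
We have $\int_{\{f_n\ge f_0\}}f_0\le\int\sqrt{f_0f_n}$, and the last integral factors by \eqref{eq:fn}. The union bound and rotational symmetry give the bound on $P_\infty$. For \eqref{eq:gammaVM}, use $\cos t+\cos(t-\delta_n)=2\cos(\delta_n/2)\cos(t-\delta_n/2)$ and the fact that $I_0$ is even and strictly increasing on $[0,\infty)$. Finally, some decision region has positive measure. If the $p_m$ are positive, that region has positive probability under the other symbols too.
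\end{IEEEproof}

Propositions \ref{prop:NS}, \ref{prop:S}, \ref{prop:S-floor} and \ref{prop:NS-floor} establish both parts of the main result of \cite{PBL}. The following remark is needed only to compare the constants.

\begin{remark}\label{rem:compare}
For von Mises increments and $s=1$, the logarithm of $f_n/f_0$ is $2\kappa$ times a sum of $M$ independent copies of $Z\Define\frac12(\cos(\phi-\delta_n)-\cos\phi)$. Let $\nu\Define-\Ebb[Z]>0$, let $\sigma^2$ be the variance of $Z$, and let $C\Define\sin(\pi n/N)+\nu$. The pairwise bound of \cite[Prop.~6]{PBL} is $e^{-ME_n}$, where $E_n\Define\nu^2/(2\sigma^2+2C\nu/3)$. We check that $\gamma_n\le e^{-E_n}$.

By \eqref{eq:vm}, $\Ebb[e^{\lambda Z}]=I_0(|\kappa+\lambda(e^{j\delta_n}-1)/2|)/I_0(\kappa)$. As $\lambda$ varies, the point inside the modulus moves along the line through $\kappa$ and $\kappa e^{j\delta_n}$, whose distance from the origin is $\kappa|\cos(\pi n/N)|$. Hence $\gamma_n\le\Ebb[e^{\lambda Z}]$ for all real $\lambda$. On the other hand, $|Z+\nu|\le C$ and $k!\ge2\cdot3^{k-2}$ for $k\ge2$. Expanding $e^{\lambda(Z+\nu)}$ therefore gives
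\begin{align*}
\Ebb[e^{\lambda Z}]\le\exp\Big(-\lambda\nu+\frac{\lambda^2\sigma^2}{2(1-\lambda C/3)}\Big),\qquad0\le\lambda<3/C.
\end{align*}
At $\lambda=\nu/(\sigma^2+C\nu/3)$ the right side equals $e^{-E_n}$.
\end{remark}

The rest of this section goes beyond \cite{PBL}. First, the von Mises assumption can be removed.

\begin{corollary}\label{cor:general}
If $|\alpha_{m,1}|\ge\alpha>0$ for all $m$, then in the CC-NS and FC-NS cases
\begin{align*}
P_\infty\le(N-1)\big(1-\alpha^2\sin^2(\pi/N)\big)^{M/2}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Write $p=p_m$ and $\tilde p=p_m(\cdot-\delta_n)$. By the Cauchy--Schwarz inequality,
\begin{align*}
2|\alpha_{m,1}|\sin\frac{\pi n}N=\Big|\int e^{jt}(p-\tilde p)\diff t\Big|
\le\int\big|\sqrt p-\sqrt{\tilde p}\big|\big(\sqrt p+\sqrt{\tilde p}\big)\diff t\le2\sqrt{1-\gamma_{m,n}^2}.
\end{align*}
Insert this into \eqref{eq:NS-floor} and use $\sin(\pi n/N)\ge\sin(\pi/N)$.
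\end{IEEEproof}

For example, wrapped Gaussian increments with variance parameter $\sigma_\phi^2$ have $\alpha_{m,1}=e^{-\sigma_\phi^2/2}$.

\subsection{Convergence to the Floor}

Second, deleting the thermal noise gives the correct limit. Let $P(\rho)$ be the SER of the ML detector for \eqref{eq:model}.

\begin{lemma}\label{lem:limit}
In all four cases, $P(\rho)\ge P_\infty$ for every $\rho$, and $P(\rho)\to P_\infty$ as $\rho\to\infty$.
\end{lemma}
\begin{IEEEproof}
The pair $(\bsx,\bsy)$ is a function of $\bspsi$ and of $(\bsh,\bsw,\bsz)$, and the latter is independent of $(s,\bspsi)$. A detector for $(\bsx,\bsy)$ is thus a randomized detector for $\bspsi$, which gives $P(\rho)\ge P_\infty$.

For the limit, put $z_m'\Define e^{-j\psi_m}z_m$. By circular symmetry, $\bsz'$ is $\CN(\bsO,\bsI_M)$ and independent of $(s,\bspsi,\bsh,\bsw)$. For $m\le K$,
\begin{align*}
\arg(x_m^*y_m)=\psi_m+\eta_m,\qquad\eta_m\Define\arg\big((h_m+w_m/\sqrt\rho)^*(h_m+z_m'/\sqrt\rho)\big).
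\end{align*}
The vector $\bseta$ is independent of $(s,\bspsi)$ and tends to $\bsO$ almost surely. Feed these $K$ angles to the ML detector for \eqref{eq:fn}. Given $\bseta$ and $s=s_n$, its input has pdf $f_n(\cdot-\bseta)$. Every $f_n$ is a translate of $f_0$, so
\begin{align*}
P(\rho)\le P_\infty+\Ebb\Big[\int|f_0(\bsu-\bseta)-f_0(\bsu)|\diff\bsu\Big].
\end{align*}
The integral is at most $2$, and it vanishes as $\bseta\to\bsO$ because translation is continuous in $L^1$. Dominated convergence completes the proof.
\end{IEEEproof}

\section{Numerical Examples}\label{sec:NumericalExamples}

We evaluate the formulas for $N=4$ and $\kappa=4$, a setting simulated in \cite{PBL}. The synchronous floor \eqref{eq:S-floor} is approximately $0.1418$ for every $M$, as reported there. For the non-synchronous operation, $I_0(4)\approx11.302$ and $I_0(2\sqrt2)\approx4.252$, and \eqref{eq:NS-floor} gives
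\begin{align*}
P_\infty\le2\,(0.3763)^M+(0.0885)^M
\end{align*}
for both channels. At $M=6$ this is below $5.7\cdot10^{-3}$. For a neighboring symbol, the constant channel bound of \cite{PBL} is about $(0.664)^M$, compared with $(0.3763)^M$ here.

\subsection{Extension to Longer Data Intervals}

Suppose that the pilot is followed by $\mathsf T$ independent uniform $N$-PSK symbols $s[1],\ldots,s[\mathsf T]$, received as $\bsy[t]=\sqrt\rho\,s[t]\,\bsPhi[1]\cdots\bsPhi[t]\,\bsh+\bsz[t]$. The $\bsPhi[t]$ and $\bsz[t]$ are independent copies of $\bsPhi$ and $\bsz$. In \cite{PBL} this model is studied by simulating decision-feedback and genie-aided detectors. We do not rederive those detectors, since the optimal one can be bounded directly.

\begin{proposition}\label{prop:T}
Let $P_t(\rho)$ be the smallest error probability for $s[t]$, among either causal detectors or detectors that use the whole block. In all four cases, $P_\infty\le P_t(\rho)\le t\,P(\rho)$.
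\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:T}.
\end{IEEEproof}

Hence, for unimodal $p_\Phi$, the synchronous SER never falls below \eqref{eq:S-floor}, whatever $M$ and $\rho$ are. By Lemma \ref{lem:limit}, the non-synchronous floor is at most $\mathsf T$ times the bound in \eqref{eq:NS-floor}.

\section{Conclusions}\label{sec:Conclusions}

The ML detectors and SER floors of the phase noise impaired SIMO channel were derived from two observations: the likelihood is a circular convolution, and the channel cancels when the thermal noise vanishes. At high SNR the receiver is left with one noisy copy of the symbol phase per oscillator. A shared oscillator therefore gives a floor that is independent of $M$, while independent oscillators give a floor that decays exponentially in $M$. Rayleigh fading changes neither floor.

\appendices

\section{Two-Slot Proofs}\label{app:two}

For $2\pi$-periodic functions, let $(f\circledast g)(t)\Define\frac1{2\pi}\int_{-\pi}^\pi f(t-\tau)g(\tau)\diff\tau$. The Fourier coefficients of $f\circledast g$ are the products of those of $f$ and $g$. By \eqref{eq:bessel} and \eqref{eq:fourier}, the even functions $k_a(t)\Define e^{a\cos t}$ and $q\Define2\pi p_\Phi$ have coefficients $I_l(a)$ and $\alpha_l$, respectively.

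\subsection{Proof of Proposition \ref{prop:S}}

In the CC case, put $\tau\Define\theta-\arg(\bsg^T\bsx)$, which for fixed $\bsx$ is uniform. Expanding the squares in the Gaussian pdf gives
\begin{align}\label{eq:CCcond}
p(\bsx,\bsy|s,\theta,\phi)=A\,k_a(\tau)\,k_b(\zeta-\phi-\tau).
\end{align}
In the FC case, given $s$ and $\phi$, the pairs $[x_m,y_m]^T$ are independent and circularly symmetric Gaussian, with covariance matrix
\begin{align*}
\begin{bmatrix}1+\rho&\rho s^*e^{-j\phi}\\\rho se^{j\phi}&1+\rho|s|^2\end{bmatrix},
\quad\text{whose inverse is}\quad
\frac1D\begin{bmatrix}1+\rho|s|^2&-\rho s^*e^{-j\phi}\\-\rho se^{j\phi}&1+\rho\end{bmatrix}.
\end{align*}
The determinant $D$ and the diagonal entries of the inverse produce $A$, and the off-diagonal entries produce $k_c$:
\begin{align}\label{eq:FCcond}
p(\bsx,\bsy|s,\phi)=A\,k_c(\zeta-\phi).
\end{align}
Averaging \eqref{eq:CCcond} and \eqref{eq:FCcond} over the unknown angles yields
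\begin{align*}
p(\bsx,\bsy|s)=\begin{cases}A\,(k_a\circledast k_b\circledast q)(\zeta)&\text{(CC)},\\A\,(k_c\circledast q)(\zeta)&\text{(FC)}.\end{cases}
\end{align*}
These convolutions are even and smooth, so they equal their cosine series. Their coefficients are $\alpha_lI_l(a)I_l(b)$ and $\alpha_lI_l(c)$, which is \eqref{eq:S}.\hfill\IEEEQED

\subsection{Proof of Proposition \ref{prop:NS}}

Given $s$, the pairs $(x_m,y_m)$ are independent, and each is the output of a synchronous system with one antenna. The product of the $M$ corresponding expressions \eqref{eq:S} is \eqref{eq:NS}.\hfill\IEEEQED

\section{$\mathsf T$-Slot Proof}\label{app:T}

Put $s[0]=1$ and $\bsy[0]=\bsx$. The ratios $d[\tau]\Define s[\tau]/s[\tau-1]$ are independent uniform $N$-PSK symbols, and $s[t]=d[1]\cdots d[t]$.

By circular symmetry, $s[\tau-1]\bsPhi[1]\cdots\bsPhi[\tau-1]\bsh$ has the law of $\bsh$. It is also independent of $d[\tau]$, $\bsPhi[\tau]$ and the thermal noise. Hence $(\bsy[\tau-1],\bsy[\tau])$ is an instance of \eqref{eq:model} with symbol $d[\tau]$. Multiplying the ML decisions on $d[1],\ldots,d[t]$ gives a causal detector for $s[t]$ with error probability at most $tP(\rho)$.

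For the lower bound, reveal to the receiver $\bsh$, all thermal noise, all $(d[\tau],\bsPhi[\tau])$ with $\tau\ne t$, and the product $d[t]\bsPhi[t]$. These determine every received vector, and they make detecting $s[t]$ equivalent to detecting $d[t]$. All of them except the product are jointly independent of $(d[t],\bsPhi[t])$, and the product is an instance of the observation \eqref{eq:psi}. The error probability is therefore at least $P_\infty$.\hfill\IEEEQED

\end{document}
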